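\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Bo}{\mathcal{B}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}
\title{\bf Second-order consistent splitting for incompressible flow:
stability in polygons and instability in perforated domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The second-order consistent splitting scheme of Guermond and Shen advances
the Navier--Stokes equations by one Helmholtz and one Poisson solve per step.
Its unconditional stability has been an open question since 2003, and the
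known analyses of second-order variants rest on an estimate that can fail
at corners. We answer the question in the negative: in a disc with a ring of
small holes, the scheme has exponentially growing solutions for the unforced
Stokes equations. We also prove that corners do no harm. In every polygon,
convex or not, with straight or curved sides, the Stokes scheme is stable
uniformly in time for all steps below a threshold depending only on the
domain, and the Navier--Stokes scheme converges with second order.
Both results come from a family of elliptic problems associated with the time
iteration. In a sector, analyticity and dilation invariance exclude all
growing modes of this family.
\end{abstract}

{\bf AMS subject classifications:} 65M12, 65M15, 76D05, 35Q30.

\section{Introduction}
This paper concerns the time discretization of the Navier--Stokes equations
\begin{equation}\label{NS}
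\partial_tu+(u\cdot\nabla)u-\Delta u+\nabla p=f,\qquad \dv u=0
\end{equation}
in a bounded domain $\Omega\subset\R^2$, with the no-slip condition
\begin{equation}
u=0\quad\mbox{on }\partial\Omega
\end{equation}
and the initial condition
\begin{equation}\label{IC}
u(\cdot,0)=u_0\quad\mbox{in }\Omega .
\end{equation}
The viscosity has been set to one by rescaling time, velocity and pressure.
Methods that decouple velocity and pressure go back to Chorin \cite{Cho} and
Temam \cite{Tem}, and are surveyed in \cite{GMS}. The classical ones lose
accuracy in the pressure and in the velocity gradient. The consistent
splitting schemes of Guermond and Shen \cite{GS}, and the related schemes of
Johnston and Liu \cite{JL}, were designed to avoid this loss.

The first-order scheme is unconditionally stable for the Stokes equations
\cite{GS}; see \cite{LLP,LiSh} for the nonlinear case. The second-order scheme
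combines the BDF2 formula with linear extrapolation of the pressure. It shows
full accuracy in computations, but its stability was left open in
\cite{GS,GMS} and is still described as open in \cite{SMW}. Normal mode
analyses are available for a periodic channel \cite{JL,PS}. The closest
results for general domains are due to Huang and Shen. They centre the scheme
at $t_{n+\beta}$ instead of $t_{n+1}$ and prove stability and convergence in
$C^3$ domains, for $\beta=5$ in \cite{HS1} and for $\beta=3$ in \cite{HS2};
see also \cite{AWZ}. These proofs use the commutator estimate of Liu, Liu and
Pego \cite{LLP}, which can fail in domains with corners \cite{CP}. Their
extension to polygons is left open in \cite{HS2}. The main difficulty is that
the lagged pressure has the same differential order as the implicit viscous
term. A corner changes the balance between the two at leading order, since it
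creates an interval of essential spectrum for the Stokes Schur complement
\cite{CCDL}.

We treat the original scheme, $\beta=1$. We prove that it is stable for small
steps in every polygon, and that the restriction on the step cannot be
removed, even for smooth domains. A similar balance of lagged and implicit terms is studied by Li and Sun
\cite{LS} for a diffusion equation with a lagged gradient-dependent
coefficient. They regard the time-discrete scheme as an iteration of elliptic
problems. They control the lagged top-order term by the constant one in
$\|\nabla^2v\|_{L^2}\le\|\Delta v\|_{L^2}$, a one-sided property of the
coefficient, and a small gain of integrability beyond $L^2$. Here we
use the related identity
\begin{equation}\label{id}
(\nabla u,\nabla v)=(\dv u,\dv v)+(\curl u,\curl v),\qquad u,v\in H^1_0 ,
\end{equation}
which splits the implicit operator into two nonnegative parts. Lagging the
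pressure multiplies just one of them by a complex number. This number
satisfies a sign condition, and an $L^3$ bound lets us
localize the nonlocal terms. Corners need a further argument, for which we
borrow dilation analyticity from the theory of Schr\"odinger operators
\cite{AC}. The counterexample uses the classical fact that a fine screen can
be opaque for the Dirichlet problem and transparent for the Neumann problem
\cite{RT}.

Section 2 states the scheme and the results, together with an auxiliary
theorem on the elliptic problems. Section 3 derives stability and convergence
from that theorem, whose proof is given in Section 4. Section 5 constructs the
growing solutions.

\section{Notations and main results}
By a \emph{curved polygon} we mean a bounded connected open set which, near
each boundary point and in suitable Cartesian coordinates, is the region above
the graph of a continuous, piecewise $C^1$ function (with finite one-sided
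derivatives). This includes all polygons with angles in $(0,2\pi)$, with or
without holes. A \emph{sector} is an infinite plane sector of angle in
$(0,2\pi)$, so half-planes are sectors.

Scalar and vector function spaces are denoted alike, and are complex when
needed. We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the inner product and norm
of $L^2$, and $L^2_0$ for the functions of mean zero. All pressures lie in
$L^2_0$. For an open set $G$, let $Q=Q_G$ be the orthogonal projection of
$L^2(G)$ onto the closure of $\nabla H^1(G)$, and let $P=I-Q$.

Let $t_n=n\tau$ and
$$
D_\tau w^n=\frac{3w^n-4w^{n-1}+w^{n-2}}{2\tau},\qquad
w^{*,n}=2w^{n-1}-w^{n-2}.
$$
Given $u^0,u^1\in H^1_0$ and $p^0,p^1\in L^2_0$, the scheme of \cite{GS}
determines $u^n\in H^1_0$, $\psi^n\in H^1\cap L^2_0$ and $p^n$, for $n\ge2$, by
\begin{align}
&(D_\tau u^n,v)+(\nabla u^n,\nabla v)-(p^{*,n},\dv v)=\langle F^n,v\rangle
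&&\forall v\in H^1_0,\label{S1}\\
&(\nabla\psi^n,\nabla q)=(D_\tau u^n,\nabla q)&&\forall q\in H^1,\label{S2}\\
&p^n=p^{*,n}+\psi^n-\dv u^n.\label{S3}
\end{align}
For the Stokes equations $F^n$ is given. For \eqref{NS} we take
\begin{equation}\label{FN}
F^n=f(t_n)-(u^{*,n}\cdot\nabla)u^{*,n}.
\end{equation}

\begin{theorem}\label{Tstab}
Let $\Omega$ be a curved polygon. There are $\tau_0>0$ and $C$, depending only
on $\Omega$, such that for $\tau\le\tau_0$ and all $n\ge2$ the solution of
\eqref{S1}--\eqref{S3} satisfies
$$
\|u^n\|\le C\sum_{j=0}^1\big(\|u^j\|+\tau^{1/2}\|p^j\|\big)
+C\tau\sum_{j=2}^n\|F^j\| .
$$
\end{theorem}

For the error estimate, put $e^n=u^n-u(t_n)$ and $\pi^n=p^n-p(t_n)$. We assume
that the solution of \eqref{NS}--\eqref{IC} on $[0,T]$ and the starting values
satisfy
\begin{align}
&\|u\|_{L^\infty(W^{1,3})}+\|\partial_t^2u\|_{L^\infty(H^1)}
+\|\partial_t^3u\|_{L^\infty(L^2)}+\|\partial_t^2p\|_{L^\infty(L^2)}\le M_0,
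\label{reg}\\
&\tau^{-1}\|e^j\|+\|\nabla e^j\|+\|\nabla\pi^j\|\le M_0\tau^2,\qquad j=0,1.
\label{start}
\end{align}
Condition \eqref{reg} allows the usual singularities at re-entrant corners.

\begin{theorem}\label{Terr}
Let $\Omega$ be a curved polygon and assume \eqref{reg}--\eqref{start}. There
are $\tau_1>0$ and $C$, depending only on $\Omega$, $T$ and $M_0$, such that for
$\tau\le\tau_1$ and $t_n\le T$ the solution of \eqref{S1}--\eqref{FN} satisfies
\begin{equation}\label{err1}
\|e^n\|\le C\tau^2,\qquad\|\nabla e^n\|\le C\tau^2|\log\tau| .
\end{equation}
If also $\|\partial_t^2p\|_{L^\infty(H^1)}\le M_0$, then
\begin{equation}\label{err2}
\|\nabla e^n\|+\|\pi^n\|\le C\tau^2 .
\end{equation}
\end{theorem}

The next theorem shows that the scheme is not unconditionally stable. It also
shows that $\tau_0$ cannot be chosen in terms of the diameter of $\Omega$.

\begin{theorem}\label{Tinst}
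For every $\tau_*>0$ there are a step $\tau\in(0,\tau_*)$, a domain $\Omega$
obtained by removing finitely many disjoint closed discs from the unit disc,
and real starting values, such that the solution of \eqref{S1}--\eqref{S3} with
$F^n=0$ satisfies
$$
\limsup_{n\to\infty}\|u^n\|^{1/n}>1 .
$$
The same holds for a regular polygon, inscribed in the unit circle, with
finitely many square holes.
\end{theorem}

To prove these theorems we add a source $g^n\in L^2_0$ to the right-hand side of
\eqref{S3}, and let the delay $w^n\mapsto w^{n-1}$ act as multiplication by
$\zeta\in\C$. With
\begin{equation}\label{par}
z=1-\zeta,\qquad s=\frac{z+z^2/2}{\tau},\qquad\lambda=z^{-2},
\end{equation}
the scheme becomes
\begin{equation}\label{sys}
s(u,v)+(\nabla u,\nabla v)-(1-z^2)(p,\dv v)=\langle F,v\rangle,\qquad
z^2p=s\phi-\dv u+g,
\end{equation}
where $\phi\in H^1\cap L^2_0$ and $\nabla\phi=Qu$. Eliminating $p$ and using
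\eqref{id}, we get
\begin{equation}\label{red}
B(u,v)=\langle F,v\rangle+(\lambda-1)(g,\dv v)\qquad\forall v\in H^1_0,
\end{equation}
where
\begin{equation}\label{B}
B(u,v)=\big[s(Pu,v)+(\curl u,\curl v)\big]
+\lambda\big[s(Qu,v)+(\dv u,\dv v)\big].
\end{equation}
For any open set $G$ and any $s,\lambda\in\C$, this form defines an operator
$B=B_G(s,\lambda):H^1_0(G)\to H^{-1}(G)$. We use the norm
$\|u\|_s^2=|s|\|u\|^2+\|\nabla u\|^2$ and its dual norm $\|\cdot\|_{s,*}$.
Since $B(u,v)=B(\bar v,\bar u)$, the kernel of the adjoint is the complex
conjugate of the kernel of $B$. Hence $B$ is an isomorphism if it is bounded
below. It is Fredholm if it has closed range and finite-dimensional kernel.

The four coefficients $1,s,\lambda,\lambda s$ in \eqref{B} need not lie in a
common half-plane, so coercivity is not available. However, if $\Re z>0$ then
$(s,\lambda)$ belongs to
$$
\mathcal P=\{(s,\lambda):\ s,\lambda\in\C\setminus(-\infty,0],\
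\Im s\cdot\Im\lambda\le0\},
$$
because $\tau\Im s=(1+\Re z)\Im z$. This sign condition suffices.

\begin{theorem}\label{Tell}
{\rm(i)} If $K$ is a sector and $(s,\lambda)\in\mathcal P$, then $B_K(s,\lambda)$
is an isomorphism.

{\rm(ii)} Let $\Omega$ be a curved polygon and let $\mathcal C\subset\mathcal P$
be compact. There are $r_0$ and $C$ such that
$\|u\|_s\le C\|B_\Omega(s,\lambda)u\|_{s,*}$ for all $u\in H^1_0(\Omega)$,
whenever $s=r\sigma$ with $(\sigma,\lambda)\in\mathcal C$ and $r\ge r_0$.
\end{theorem}

Below, $C$ and $c$ denote positive constants that may change from line to line
and never depend on $\tau$ or $n$.

\section{Proof of Theorems \ref{Tstab} and \ref{Terr}}
This section takes Theorem \ref{Tell} for granted.

\subsection{Preliminaries}
Let $\X(G)$ be the space of $w\in L^2(G)$ with $\dv w,\curl w\in L^2(G)$ and
$(w,\nabla q)=-(\dv w,q)$ for all $q\in H^1(G)$. Its norm is
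$\|w\|_\X^2=\|w\|^2+\|\dv w\|^2+\|\curl w\|^2$. It contains $H^1_0$. The
projections $P$ and $Q$ are bounded on $\X$, since $\dv Qw=\dv w$ and
$\curl Qw=0$.

We use two known facts about a bounded Lipschitz domain. The first is
\begin{equation}\label{L3}
\|w\|_{L^3}\le C\|w\|_\X .
\end{equation}
Indeed, in three dimensions $\X\subset H^{1/2}\subset L^3$ by \cite{Cos} (see also
\cite[Theorem 3.47]{Monk}), and this applies to $(w,0)$ on $G\times(0,1)$.
The second is that the Bogovskii operator $\Bo:L^2_0\to H^1_0$, which satisfies
$\dv\Bo h=h$, is also bounded from $(H^1)'$ to $L^2$ \cite[Theorem 2.5]{GHH}. Thus
\begin{equation}\label{Bog}
\|\nabla\Bo\dv w\|\le C\|\dv w\|,\qquad\|\Bo\dv w\|\le C\|Qw\|,\qquad w\in\X .
\end{equation}
These two inequalities are invariant under dilation of the domain.

For large $\lambda$, \eqref{red} is a penalized Stokes problem, and the usual
uniform inf-sup argument applies (compare \cite{MSW}). Put
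$[g]_s=\min(\|g\|,|s|^{-1/2}\|\nabla g\|)$, where $\|\nabla g\|=\infty$ if
$g\notin H^1$.

\begin{lemma}\label{Lpen}
Let $\Omega$ be a bounded Lipschitz domain. There are $\lambda_0$ and $C$,
unchanged by dilation of $\Omega$, such that if $s\ne0$, $|\arg s|\le3\pi/4$ and
$|\lambda|\ge\lambda_0$, then \eqref{red} has a unique solution, and
\begin{equation}\label{res}
\|u\|_s\le C\big(\|F\|_{s,*}+[g]_s\big).
\end{equation}
\end{lemma}
\begin{proof}
Write $B=a+(\lambda-1)b$, with $a(u,v)=s(u,v)+(\nabla u,\nabla v)$ and
$b(u,v)=s(Qu,v)+(\dv u,\dv v)$. Put $|u|_b^2=|s|\|Qu\|^2+\|\dv u\|^2$. Then
$$
|a(u,u)|\ge c\|u\|_s^2,\qquad|b(u,u)|\ge c|u|_b^2,\qquad
|(g,\dv u)|\le[g]_s|u|_b .
$$
Let $u$ solve \eqref{red}, and let $u'=\Bo\dv u$ and $u''=u-u'$. By \eqref{Bog},
$\|u'\|_s\le C|u|_b$. Also $\dv u''=0$ and $Qu''=0$. Testing with $u''$ gives
$a(u'',u'')=\langle F,u''\rangle-a(u',u'')$, so
$\|u\|_s\le C(\|F\|_{s,*}+|u|_b)$. Testing with $u'$, for which
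$b(u,u')=b(u,u)$, gives
$$
|u|_b\le C[g]_s+C|\lambda-1|^{-1}\big(\|F\|_{s,*}+\|u\|_s\big).
$$
For large $\lambda_0$ these two bounds imply \eqref{res}. In particular $B$ is
bounded below, and hence an isomorphism.
\end{proof}

\begin{lemma}\label{Lcut}
Let $G$ be a curved polygon or a sector. For $w\in\X(G)$ and $0<\rho\le1$ there is
$v\in H^1_0(G)$ with
$$
\|w-v\|\le C\rho^{1/6}\|w\|_\X,\qquad\|\nabla v\|\le C\rho^{-1}\|w\|_\X .
$$
\end{lemma}
\begin{proof}
Let $d$ be the distance to $\partial G$. Take $v=\eta w$, where $0\le\eta\le1$,
$\eta=0$ for $d\le\rho/2$, $\eta=1$ for $d\ge\rho$, and $|\nabla\eta|\le2/\rho$.
The extension of $v$ by zero has divergence and curl in $L^2(\R^2)$. So
$v\in H^1_0(G)$, and \eqref{id} gives the second bound. For the first we need
$\|w\|_{L^2(\{d<\rho\})}\le C\rho^{1/6}\|w\|_\X$. If $G$ is bounded, this follows
from \eqref{L3} and H\"older's inequality. If $G$ is a sector, we may assume that
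$\rho$ is small. Cover a neighbourhood of $\partial G$ by one truncated sector
and a family of congruent half-discs with bounded overlap. Take a subordinate
partition of unity with bounded gradients, apply the bounded case to each piece
of $w$, and sum the squares.
\end{proof}

\subsection{Boundedness of the numerical solution}
We distinguish two kinds of data $(F,g)$. \emph{Regular} data are measured by
$A=\|F\|+\|\nabla g\|$, and \emph{rough} data by $R=\|F\|_{H^{-1}}+\|g\|$.

\begin{lemma}\label{Lker}
Let $\Omega$ be a curved polygon. There is $\tau_0\in(0,1/2)$ such that the
following holds for $\tau\le\tau_0$. Consider \eqref{S1}--\eqref{S3} with the
additional source $g^n$ and with zero starting values. Let $(F^n,g^n)$ be a sum
of regular data of size $A^n$ and rough data of size $R^n$. Then for all $n\ge2$,
\begin{align}
\|u^n\|&\le C\tau\sum_{j=2}^n\big(A^j+t_{n-j+1}^{-1/2}R^j\big),\label{k1}\\
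\|\nabla u^n\|&\le C\tau\sum_{j=2}^n\big(t_{n-j+1}^{-1/2}A^j
+t_{n-j+1}^{-1}R^j\big),\label{k2}\\
\|p^n\|&\le CA^n+C\tau\sum_{j=2}^n\big(t_{n-j+1}^{-13/14}A^j
+\tau^{-1/2}t_{n-j+1}^{-1}R^j\big).\label{k3}
\end{align}
\end{lemma}
\begin{proof}
Let $\rho_0=\min(1/2,\lambda_0^{-1/2})$ and
$$
Z=\{\zeta\ne1:\ |\zeta|<1+\rho_0^2/6,\ |\arg(1-\zeta)|<2\pi/3\}.
$$
Let $\zeta\in Z$. If $|z|\le\rho_0$, then $|\arg s|\le3\pi/4$ and Lemma \ref{Lpen}
applies. If $|z|>\rho_0$, then $\Re z\ge\rho_0^2/4$ and $|z|\le3$, so
$(\tau s,\lambda)$ lies in a fixed compact subset of $\mathcal P$. Theorem
\ref{Tell}(ii) then applies with $r=1/\tau$ if $\tau_0$ is small. Thus \eqref{sys}
is uniquely solvable and \eqref{res} holds on all of $Z$. Moreover
$c|z|\le\tau|s|\le C|z|$ on $Z$. With Poincar\'e's inequality we obtain, for
regular and for rough data respectively,
\begin{equation}\label{ures}
\|u\|_s\le C(1+|s|)^{-1/2}A,\qquad\|u\|_s\le CR .
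\end{equation}

For the pressure, \eqref{sys} and \eqref{id} give
\begin{equation}\label{pid}
(p-g,\dv v)=s(Pu,v)+(\curl u,\curl v)-\langle F,v\rangle .
\end{equation}
For rough data, the choice $v=\Bo(p-g)$ yields
\begin{equation}\label{prough}
\|p\|\le C(1+|s|^{1/2})R\le C\tau^{-1/2}R .
\end{equation}
For regular data write $QF=\nabla f_0$ with $f_0\in L^2_0$, and put $q=p-g-f_0$.
Then \eqref{pid} reads
$$
(q,\dv v)=(P(su-F),v)+(\curl u,\curl v).
$$
The Neumann problem provides a gradient field $w\in\X$ with $\dv w=q$ and
$\|w\|_\X\le C\|q\|$. Let $v_1$ be its approximation from Lemma \ref{Lcut}, and let
$v=v_1+\Bo\dv(w-v_1)$. Then $\dv v=q$, and by \eqref{Bog},
$\|v-w\|\le C\rho^{1/6}\|q\|$ and $\|\nabla v\|\le C\rho^{-1}\|q\|$. Since $Pw=0$, we
get from \eqref{ures} that
$\|q\|\le C(\rho^{1/6}+\rho^{-1}(1+|s|)^{-1/2})A$. Taking $\rho=(1+|s|)^{-3/7}$,
\begin{equation}\label{preg}
\|p-g-f_0\|\le C|s|^{-1/14}A .
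\end{equation}

The solution operator $(F,g)\mapsto(u,p)$ of \eqref{sys} is holomorphic in
$\zeta\in Z$. Comparing powers of $\zeta$ shows that the solution of the scheme is
the discrete convolution of the data with the Taylor coefficients of this
operator at $\zeta=0$. Now we use the transfer theorem of \cite{FO} (see also
\cite{Lub}). If $H$ is holomorphic in $Z$ with values in a Banach space, and
$\|H(\zeta)\|\le M|1-\zeta|^{-\kappa}$ with $0\le\kappa\le1$, then its Taylor
coefficients satisfy $\|H_m\|\le C_ZM(m+1)^{\kappa-1}$. A bound $C|s|^{-\kappa}$
therefore gives coefficients bounded by $C\tau t_{m+1}^{\kappa-1}$. Applying this
to \eqref{ures}, \eqref{prough} and \eqref{preg} proves \eqref{k1}--\eqref{k3}. The
map $(F,g)\mapsto g+f_0$ does not depend on $\zeta$, and accounts for the term
$CA^n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Tstab}]
The starting values enter \eqref{S1}--\eqref{S3} only for $n=2,3$, and we move them
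into $F^n$ and $g^n$. The velocities contribute multiples of $u^j/\tau$ to $F^n$,
and multiples of the potential of $Qu^j/\tau$ to $g^n$. These are regular data of
size $C\|u^j\|/\tau$. The pressures contribute multiples of $\nabla p^j$ to $F^n$
and of $p^j$ to $g^n$. These are rough data of size $C\|p^j\|$, or regular data of
size $C\|\nabla p^j\|$ if $p^j\in H^1$. The theorem now follows from \eqref{k1}.
\end{proof}

\subsection{Second-order error estimate}
We turn to Theorem \ref{Terr}. Let
$$
w^n=2u(t_{n-1})-u(t_{n-2}),\qquad d^n=p(t_n)-2p(t_{n-1})+p(t_{n-2}).
$$
The exact velocity satisfies $\dv u=0$ and $Qu=0$. Hence $(e^n,\pi^n)$ solves the
scheme with the data
$$
F^n=\mathcal E^n+\nabla d^n-\ell^n-(e^{*,n}\cdot\nabla)e^{*,n},\qquad g^n=-d^n,
$$
where
\begin{align*}
\mathcal E^n&=\big(\partial_tu-D_\tau u+(u\cdot\nabla)u\big)(t_n)
-(w^n\cdot\nabla)w^n,\\
\ell^n&=(w^n\cdot\nabla)e^{*,n}+(e^{*,n}\cdot\nabla)w^n .
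\end{align*}
By \eqref{reg}, the embeddings $H^1\subset L^6$ and $W^{1,3}\subset L^\infty$, and
$\dv w^n=0$, we have
$$
\|\mathcal E^n\|+\|d^n\|\le C\tau^2,\qquad\|\ell^n\|\le C\|\nabla e^{*,n}\|,\qquad
\|\ell^n\|_{H^{-1}}\le C\|e^{*,n}\| .
$$
By \eqref{start} and the preceding proof, the starting errors add regular data of
size $C\tau^2$.

Assume, as an induction hypothesis, that $\|\nabla e^j\|\le\tau^{3/2}$ for $j<n$.
This holds for $n=2$ if $\tau$ is small. Up to step $n$ the quadratic term is then
rough data of size $C\tau^3$. We treat $(\nabla d^j,-d^j)$ as rough and
$\mathcal E^j,\ell^j$ as regular. Then \eqref{k2} gives
$$
\|\nabla e^m\|\le C\tau^2|\log\tau|
+C\tau\sum_{j=0}^{m-1}t_{m-j}^{-1/2}\|\nabla e^j\|,\qquad m\le n .
$$
Multiply by $e^{-\gamma t_m}$ and take the maximum over $m$. Since
$\tau\sum_{k\ge1}t_k^{-1/2}e^{-\gamma t_k}\le\sqrt{\pi/\gamma}$, the sum is absorbed
for a large fixed $\gamma$. So $\|\nabla e^n\|\le C\tau^2|\log\tau|$, which closes
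the induction for small $\tau$. If we treat $\ell^j$ as rough instead, \eqref{k1}
gives
$$
\|e^m\|\le C\tau^2+C\tau\sum_{j=0}^{m-1}t_{m-j}^{-1/2}\|e^j\| ,
$$
and the same argument completes the proof of \eqref{err1}.

Under the additional assumption, $(\nabla d^j,-d^j)$ is regular of size $C\tau^2$.
Only the quadratic term remains rough, and \eqref{k2} gives
$\|\nabla e^n\|\le C\tau^2$. Thus $A^j\le C\tau^2$ and $R^j\le C\tau^3$ for all $j$,
and \eqref{k3} yields $\|\pi^n\|\le C\tau^2+C\tau^{5/2}|\log\tau|$. This proves
\eqref{err2}. \qed

\section{Proof of Theorem \ref{Tell}}
We localize, as for elliptic problems with a large parameter \cite{AV}. The
nonlocal term $sQ$ needs care, because its commutator with a cut-off function is
not small in operator norm. The next lemma shows that the commutator is small on
approximate solutions.

\begin{lemma}\label{Lloc}
Let $G$ be a curved polygon or a sector, and let $G'$ be the region above a
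Lipschitz graph. Suppose that $G\cap U=G'\cap U$ for an open set $U\subset\R^2$.
Let $\chi$ be smooth, real and supported in $U$, with $\chi$ and $\nabla\chi$
bounded. If $|s|\ge1$ and $\lambda$ lies in a compact subset of $\C\setminus\{0\}$,
then
\begin{equation}\label{loc}
\|B_{G'}(\chi u)\|_{s,*}\le C\|B_Gu\|_{s,*}+C|s|^{-1/14}\|u\|_s,
\qquad u\in H^1_0(G),
\end{equation}
with $C$ independent of $s$ and $\lambda$.
\end{lemma}
\begin{proof}
Denote the right-hand side of \eqref{loc} by $E$. We first show that
\begin{equation}\label{weak}
|s|^{1/2}|(u,w)|\le CE\|w\|_\X,\qquad w\in\X(G).
\end{equation}
Let $\|w\|_\X=1$ and $\tilde w=(P+\bar\lambda^{-1}Q)w$. Then $\|\tilde w\|_\X\le C$
and $(u,w)=((P+\lambda Q)u,\tilde w)$. Approximate $\tilde w$ by $v$ from Lemma
\ref{Lcut} with $\rho=|s|^{-3/7}$, so that $\|v\|_s\le C|s|^{1/2}$. By \eqref{B},
$$
s(u,w)=s((P+\lambda Q)u,\tilde w-v)+B_G(u,v)-(\curl u,\curl v)
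-\lambda(\dv u,\dv v).
$$
Hence
$$
|s|^{1/2}|(u,w)|\le C\big(\rho^{1/6}+|s|^{-1/2}\rho^{-1}\big)\|u\|_s
+C\|B_Gu\|_{s,*},
$$
which is \eqref{weak}.

Now let $v\in H^1_0(G')$, and write $P',Q'$ for the projections of $G'$. The
product rule gives
$$
|B_{G'}(\chi u,v)-B_G(u,\chi v)|\le C\big(\|u\|\|\nabla v\|+\|\nabla u\|\|v\|\big)
+C|s||(u,w)|,
$$
where $w=\chi Q'v-Q(\chi v)\in L^2(G)$. We have $\curl w=\nabla\chi\times Q'v$. For
$q\in H^1(G)$ we have $\chi q\in H^1(G')$, and so
$$
(w,\nabla q)=-(P'v,\chi\nabla q)=(\nabla\chi\cdot P'v,q).
$$
Thus $w\in\X(G)$ and $\|w\|_\X\le C\|v\|\le C|s|^{-1/2}\|v\|_s$. By \eqref{weak}, the
difference of the two forms is at most $CE\|v\|_s$. Since
$\|\chi v\|_s\le C\|v\|_s$, this proves \eqref{loc}.
\end{proof}

\subsection{Sectors}
Let $K=\{0<\vartheta<\alpha\}$ in polar coordinates. The dilation
$u\mapsto u(r\,\cdot)$ carries $B_K(s,\lambda)$ and $\|\cdot\|_s$ to
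$B_K(r^2s,\lambda)$ and $\|\cdot\|_{r^2s}$. So the Fredholm property, the
invertibility and the norm of the inverse do not depend on $|s|$. By complex
conjugation we may assume $\Im s\ge0\ge\Im\lambda$. The case of a half-plane is
a Fourier computation, given in the Appendix.

\emph{Step 1: $B_K(s,\lambda)$ is Fredholm.} Fix $\lambda$ and $\arg s$. Choose a
smooth partition of unity $\chi_0+\chi_1+\chi_2=1$ on $K$ as follows. The function
$\chi_0$ has compact support. The functions $\chi_1$ and $\chi_2$ vanish near the
vertex, are homogeneous of degree zero outside a disc, and are supported in
$$
U_1=\{-\delta<\vartheta<\alpha/2+\delta\},\qquad
U_2=\{\alpha/2-\delta<\vartheta<\alpha+\delta\}.
$$
As $\alpha<2\pi$, for small $\delta$ the sector coincides with a half-plane in each
$U_i$. Lemma \ref{Lloc} and the Appendix give, for $|s|\ge1$,
$$
\|\chi_iu\|_s\le C\|B_Ku\|_{s,*}+C|s|^{-1/14}\|u\|_s,\qquad i=1,2 .
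$$
Since $\lambda\notin(-\infty,0]$, \eqref{id} gives
$\big|\|\curl v\|^2+\lambda\|\dv v\|^2\big|\ge c\|\nabla v\|^2$ on $H^1_0(K)$.
Therefore
$$
\|v\|_s\le C\|B_Kv\|_{s,*}+C|s|^{1/2}\|v\| .
$$
We use this for $v=\chi_0u$, together with Lemma \ref{Lloc} for $G'=K$. Adding the
three estimates and taking $|s|$ large, we get
$$
\|u\|_s\le C\|B_Ku\|_{s,*}+C|s|^{1/2}\|\chi_0u\| .
$$
The map $u\mapsto\chi_0u$ is compact from $H^1_0(K)$ to $L^2(K)$. So $B_K$ has closed
range and finite-dimensional kernel, and is Fredholm. By dilation this holds for
every $|s|>0$.

\emph{Step 2: $B_K(s,\lambda)$ is invertible.} If $s>0$ and $v=u$, the two brackets
in \eqref{B} are nonnegative and their sum is $\|u\|_s^2$. Hence
$|B(u,u)|\ge c\|u\|_s^2$. So $B_K(s,\lambda)$ is invertible for $s>0$, and therefore
for all complex $s$ near $1$.

For fixed $\lambda$, the map $s\mapsto B_K(s,\lambda)$ is thus a holomorphic family
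of Fredholm operators on $\{\Im s>0\}$ that is invertible somewhere. By the
analytic Fredholm theorem \cite[Section XI.8]{GGK}, the set of $s$ where it is not
invertible is discrete. But this set is invariant under $s\mapsto r^2s$ for all
$r>0$. It is therefore empty, which proves Theorem \ref{Tell}(i).

\subsection{Curved polygons}
Let $x\in\partial\Omega$, and take $x$ as the origin, so that locally
$\Omega=\{x_2>\gamma(x_1)\}$. Let $\gamma_0(x_1)=\gamma'(0\pm)x_1$ for $\pm x_1\ge0$,
and let $K$ be the sector $\{x_2>\gamma_0(x_1)\}$. By part (i), continuity in the
parameters and dilation invariance,
\begin{equation}\label{model}
\|u\|_s\le C_x\|B_K(s,\lambda)u\|_{s,*}\qquad
\mbox{for }s=r\sigma,\ (\sigma,\lambda)\in\mathcal C,\ r>0 .
\end{equation}

Given $\varepsilon>0$, there is a Lipschitz function $\tilde\gamma$ on $\R$ that
equals $\gamma$ near $0$ and satisfies $|\tilde\gamma'-\gamma_0'|\le\varepsilon$.
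The shear
$$
\Phi(x_1,x_2)=(x_1,\,x_2+\tilde\gamma(x_1)-\gamma_0(x_1))
$$
preserves area, maps $K$ onto $G_x=\{x_2>\tilde\gamma(x_1)\}$, and satisfies
$|D\Phi-I|\le\varepsilon$. Composition with $\Phi$ is unitary on $L^2$. It carries
the range of $Q_{G_x}$ onto the image of the range of $Q_K$ under
$D\Phi^{-T}=I+O(\varepsilon)$. So the transported projection differs from $Q_K$ by
$O(\varepsilon)$ in norm, and
$$
|B_{G_x}(u,v)-B_K(u\circ\Phi,v\circ\Phi)|\le C\varepsilon\|u\|_s\|v\|_s .
$$
For small $\varepsilon$, \eqref{model} therefore holds on $G_x$ with a larger
constant, and $G_x$ coincides with $\Omega$ in a disc $U_x$ around $x$. For
$x\in\Omega$, let $U_x\subset\Omega$ be a disc around $x$, and let $G_x$ be a
half-plane containing it.

Cover $\overline\Omega$ by finitely many of the discs $U_x$, and let $\{\chi_i\}$ be
a subordinate partition of unity. By Lemma \ref{Lloc},
$$
\|u\|_s\le\sum_i\|\chi_iu\|_s\le C\|B_\Omega u\|_{s,*}+C|s|^{-1/14}\|u\|_s .
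$$
The last term is absorbed when $r$ is large. This proves Theorem
\ref{Tell}(ii). \qed

\section{An example of instability}
This section proves Theorem \ref{Tinst}; no computation by machine is used.
Suppose that $|\zeta|<1$, $\zeta\neq0$, and that $B_\Omega u=0$ for some $u\ne0$,
with the parameters \eqref{par}. Put $p=\lambda(s\phi-\dv u)$. By \eqref{sys},
$\zeta^{-n}(u,p)$ solves the scheme with $F^n=0$, and its real or its imaginary
part grows at the rate $|\zeta|^{-n}$. So it suffices to find such a kernel.

We first do this for an idealized screen on the unit circle $\Sigma$, on which the
velocity vanishes but which the projection $Q$ does not see. We then replace the
screen by a ring of holes.

\subsection{A screen in the plane}
For $G=\R^2$ the operator $B$ is the Fourier multiplier $(s+|\xi|^2)(P+\lambda Q)$,
which is invertible for $(s,\lambda)\in\mathcal P$. On $\Sigma$ consider the fields
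$f_1=\cos\vartheta\,e_r$ and $f_2=\sin\vartheta\,e_\vartheta$. Define
$u_j\in H^1(\R^2)$ and a $2\times2$ matrix $M$ by
\begin{equation}\label{screen}
B(u_j,v)=\int_\Sigma f_j\cdot\bar v\quad\forall v,\qquad
M_{ij}=\frac1\pi\int_\Sigma u_j\cdot f_i .
\end{equation}
Write $\xi=\rho(\cos\psi,\sin\psi)$, and let $j_\pm=(J_0\pm J_2)/2$, where $J_m$ are
the Bessel functions, so that $j_+=J_1/\rho$. In Cartesian components,
$$
2f_1=(1+\cos2\vartheta,\,\sin2\vartheta),\qquad
2f_2=(-1+\cos2\vartheta,\,\sin2\vartheta).
$$
The Fourier transforms of $f_1\delta_\Sigma$ and $f_2\delta_\Sigma$ are therefore
$$
2\pi(j_-\cos\psi\,e_\rho-j_+\sin\psi\,e_\psi),\qquad
2\pi(-j_+\cos\psi\,e_\rho+j_-\sin\psi\,e_\psi).
$$
Here $Q$ selects the $e_\rho$ component. With
$\langle h\rangle=\int_0^\infty h(\rho)\,\rho\,(s+\rho^2)^{-1}d\rho$, Plancherel's
formula gives
$$
M_{11}=\langle j_+^2\rangle+z^2\langle j_-^2\rangle,\quad
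M_{22}=\langle j_-^2\rangle+z^2\langle j_+^2\rangle,\quad
M_{12}=M_{21}=-(1+z^2)\langle j_+j_-\rangle .
$$
We use the classical formulas \cite[\S10.22, \S10.40]{DLMF}
$$
\int_0^\infty\frac{J_1^2}{\rho}\,d\rho=\frac12,\qquad
\langle J_m^2\rangle=I_m(\sqrt s)K_m(\sqrt s)=\frac1{2\sqrt s}+O(|s|^{-3/2}),
$$
the last for $|s|\to\infty$ with $|\arg s|\le3\pi/4$. Since
$$
s\langle j_+^2\rangle=\tfrac12-\langle J_1^2\rangle,\qquad
j_+^2+j_-^2=\tfrac12(J_0^2+J_2^2),\qquad j_+j_-=\tfrac14(J_0^2-J_2^2),
$$
we find
$$
\langle j_+^2\rangle=\frac1{2s}+O(|s|^{-3/2}),\quad
\langle j_-^2\rangle=\frac1{2\sqrt s}+O(|s|^{-1}),\quad
\langle j_+j_-\rangle=O(|s|^{-3/2}).
$$

Now put $\tau=\varepsilon^5$ and $z=\varepsilon y$, with $y$ in the disc
$Y=\{|y-e^{2\pi i/5}|<1/10\}$. Then $s=\varepsilon^{-4}y(1+\varepsilon y/2)$, and
uniformly on $Y$,
$$
M_{11}=\frac{\varepsilon^4}{2}\big(y^{-1}+y^{3/2}\big)+O(\varepsilon^5),\quad
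M_{22}=\frac{\varepsilon^2}{2}y^{-1/2}+O(\varepsilon^3),\quad
M_{12}=O(\varepsilon^6).
$$
Hence
\begin{equation}\label{det}
\varepsilon^{-6}\det M\to\frac{1+y^{5/2}}{4y^{3/2}}\qquad\mbox{as }\varepsilon\to0 .
\end{equation}
The limit vanishes at the centre of $Y$. Also $\Re y>1/5$ on $Y$, so
$|\zeta|=|1-\varepsilon y|<1$ for small $\varepsilon$. By Hurwitz's theorem we can fix
$\varepsilon$, with $\varepsilon^5<\tau_*$, so small that $\det M$ has an isolated zero
in $Y$. We also require that on $Y$ we have $|\zeta|<1$, $\zeta\ne0$,
$|\arg s|\le3\pi/4$ and $|\lambda|\ge\lambda_0$, where $\lambda_0$ is the constant of
Lemma \ref{Lpen} for a disc.

\subsection{A screen in a disc}
Let $D$ be the disc of radius $L\ge2$ centred at the origin. Define
$u_j^L\in H^1_0(D)$ and $M^L$ by \eqref{screen}, with $B_D$ in place of $B_{\R^2}$. By
Lemma \ref{Lpen}, the $u_j^L$ are holomorphic in $y\in Y$ and bounded in $H^1$,
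uniformly in $y$ and $L$.

Extend all functions by zero. As $L\to\infty$, $Q_D\to Q_{\R^2}$ strongly in
$L^2(\R^2)$. Indeed, the fields $\nabla q$ and $\nabla^\perp q$ with
$q\in C_c^\infty(\R^2)$ span a dense subspace, and on each of them the two
projections agree for large $L$. So every weak limit of $u_j^L$ solves
\eqref{screen} in the plane, and $M^L\to M$ pointwise and boundedly on $Y$. By the
theorems of Vitali and Hurwitz we can fix $L$ such that $\det M^L$ vanishes at some
$y_0\in Y$. Put $z_0=\varepsilon y_0$.

At $z_0$, some combination $u=c_1u_1^L+c_2u_2^L$ with $(c_1,c_2)\ne0$ has a trace on
$\Sigma$ orthogonal to $f_1$ and $f_2$. The problem is invariant under rotations and
under the reflection $x_2\mapsto-x_2$. So this trace lies in the span of $f_1$ and
$f_2$, and hence it is zero. Moreover $u\ne0$, because $c_1f_1+c_2f_2\ne0$. Thus
\begin{equation}\label{ker}
0\ne u\in V_\infty:=H^1_0(D\setminus\Sigma),\qquad
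B_D(u,v)=0\quad\forall v\in V_\infty .
\end{equation}

\subsection{A ring of holes}
Let $x_1,\dots,x_N$ be equally spaced points of $\Sigma$, with $N$ large. Let
$\Omega_N$ be $D$ minus the closed discs of radius $1/N$ centred at these points.
For the polygonal version, remove squares of side $1/N$ with the same centres from
a regular $N$-gon inscribed in $\partial D$. Regard $V_N=H^1_0(\Omega_N)$ as a
subspace of $H^1_0(D)$. Regard $Q_N=Q_{\Omega_N}$ as an orthogonal projection in
$L^2(D)$, by restriction and extension by zero, and put $Q_\infty=Q_D$. We need
three facts.

(a) Each $v\in C_c^\infty(D\setminus\Sigma)$ lies in $V_N$ for large $N$.

(b) If $v_N\in V_N$ and $v_N\rightharpoonup v$ in $H^1_0(D)$, then $v\in V_\infty$.
Indeed, the discs of radius $4/N$ around the $x_j$ cover $\Sigma$ with bounded
overlap, and $v_N$ vanishes on the concentric discs of radius $1/(2N)$. The scaled
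trace and Poincar\'e inequalities give
$\|v_N\|_{L^2(\Sigma)}^2\le CN^{-1}\|\nabla v_N\|^2\to0$.

(c) $Q_N\to Q_\infty$ strongly. For $w=\nabla q$ with $q\in H^1(D)$ we have
$Q_Nw=1_{\Omega_N}w\to w$. The fields $w=\nabla^\perp q$ with $q\in C_c^\infty(D)$ are
dense in the kernel of $Q_\infty$. For such a field put
$$
w_N=\nabla^\perp\Big(q-\sum_j\chi_j\,(q-q(x_j))\Big),
$$
where $\chi_j$ is smooth, equals $1$ for $|x-x_j|\le2/N$, vanishes for
$|x-x_j|\ge3/N$, and satisfies $|\nabla\chi_j|\le CN$. The supports of the $\chi_j$
are disjoint. For large $N$, $w_N$ is solenoidal with compact support in
$\Omega_N$, so $Q_Nw_N=0$. Since $\|w-w_N\|^2\le C/N$, we get $Q_Nw\to0$.

For $\Re z>0$, $N\le\infty$ and $h\in L^2(D)$, define $T_N(z)h\in V_N$ as the
solution $w$ of
$$
(\curl w,\curl v)+\lambda(\dv w,\dv v)=s\big(h+(\lambda-1)Q_Nh,\,v\big)
\qquad\forall v\in V_N .
$$
The left-hand side is coercive by \eqref{id}, since $\lambda\notin(-\infty,0]$. So
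$T_N(z)$ is a compact operator on $L^2(D)$, holomorphic in $z$. For finite $N$, the
kernel of $I+T_N(z)$ is the kernel of $B_{\Omega_N}$. For $N=\infty$ it consists of
the solutions of the equation in \eqref{ker}.

Let $h_N\rightharpoonup h$ in $L^2$ and $z_N\to z$. By (c) and self-adjointness,
$Q_Nh_N\rightharpoonup Q_\infty h$. By (a), (b) and Rellich's theorem,
$T_N(z_N)h_N\to T_\infty(z)h$ in $L^2$. Also $T_\infty(z_N)h_N\to T_\infty(z)h$. It
follows that $T_N\to T_\infty$ in operator norm, locally uniformly in $z$.

For real $z>0$ the form $B_D$ is coercive, so $I+T_\infty(z)$ is invertible. By the
analytic Fredholm theorem and \eqref{ker}, $z_0$ is an isolated point of
non-invertibility. Choose a closed disc $W\subset\varepsilon Y$ around $z_0$ such
that $I+T_\infty$ is invertible on $\partial W$. Then $(I+T_N)^{-1}$ exists and is
uniformly bounded on $\partial W$ for large $N$. Suppose that it existed on all of
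$W$ for infinitely many $N$. By the maximum principle it would be uniformly bounded
at $z_0$, and $I+T_\infty(z_0)$ would be injective, contrary to \eqref{ker}.

So for every large $N$, $B_{\Omega_N}$ has a nontrivial kernel for some $z\in W$, and
there $0<|\zeta|<1$. Finally we dilate $D$ to the unit disc, which replaces $\tau$ by
$\varepsilon^5/L^2<\tau_*$. This proves Theorem \ref{Tinst}. \qed

\section{Conclusion}
The second-order consistent splitting scheme is not unconditionally stable, even
for the Stokes equations in a smooth plane domain. The growing solutions are
produced by a row of obstacles that is fine compared with the diffusion length of
one time step. Corners cause no such growth. In each fixed curved polygon the
scheme is stable for all sufficiently small steps and converges with second order.

Our results concern the time discretization in two dimensions, and the threshold
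$\tau_0$ is not explicit. We have not treated finite element discretizations or
general Lipschitz domains. Polyhedra also remain open: along an edge the tangential
wave number introduces a second scale, and the dilation argument of Section 4.1 no
longer applies.

\section*{Appendix: invertibility of $B$ in a half-plane}
Let $H=\{x_2>0\}$, $(s,\lambda)\in\mathcal P$ and $\Im s\ge0\ge\Im\lambda$. We show
that $B_H$ is bounded below. Let
$$
V=\{v\in H^1(H):\ v_2=0\mbox{ on }\partial H\},
$$
and extend $v_1$ evenly and $v_2$ oddly to $\R^2$. Under this extension $Q_H$
corresponds to $Q_{\R^2}$, and the form \eqref{B} on $V$ is half of the form on
$\R^2$. The latter is given by the multiplier $(s+|\xi|^2)(P+\lambda Q)$. So for each
$F\in V'$ there is a unique $u_F\in V$ with $B(u_F,\cdot)=F$, and
$\|u_F\|_{H^1}\le C\|F\|_{V'}$.

Let $\mu\in H^{-1/2}(\R)$, and denote by $u_\mu$ the solution for the functional
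$v\mapsto\langle\mu,v_1|_{\partial H}\rangle$. The trace of its first component has
Fourier transform $m(k)\hat\mu(k)$, where, with $\omega=\sqrt{s+k^2}$,
$$
m(k)=\frac1\pi\int_\R\frac{\eta^2+k^2/\lambda}{(k^2+\eta^2)(\omega^2+\eta^2)}\,d\eta
=\frac1{\omega+|k|}\Big(1+\frac{|k|}{\lambda\omega}\Big).
$$
The argument of $|k|/(\lambda\omega)$ lies in
$[-\arg\lambda-\frac12\arg s,\,-\arg\lambda]$. By the sign condition, this is a
compact subset of $(-\pi,\pi)$. Hence $|m(k)|\ge c(1+k^2)^{-1/2}$.

Now let $u\in H^1_0(H)$, and extend $B_Hu\in H^{-1}$ to a functional $F\in V'$ of the
same norm. The functional $B(u,\cdot)-F$ vanishes on $H^1_0(H)$, which is the kernel
of the surjective trace map $V\to H^{1/2}(\R)$. So it is given by some
$\mu\in H^{-1/2}(\R)$, and $u=u_F+u_\mu$. Since $u$ has zero trace, the bound for $m$
gives $\|\mu\|_{H^{-1/2}}\le C\|u_F\|_{H^1}$. Therefore
$\|u\|_{H^1}\le C\|B_Hu\|_{H^{-1}}$, as claimed.

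\end{document}
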